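\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\subs}[1]{\par\vskip1.2ex\refstepcounter{equation}%
\noindent{\bf (\theequation)\quad #1.}\quad}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ap}{\alpha}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\HW}{\widehat W}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\HD}{\widehat\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hv}{\operatorname{ht}^\vee}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}

\begin{document}

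\title[Ideals of arbitrary nilpotency class]{Rootlets and maximal ideals of arbitrary nilpotency class in a Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a complex simple Lie algebra $\g$, a Borel subalgebra $\be$, and a Cartan subalgebra inside $\be$. The ideals of $\be$ contained in $[\be,\be]$ are called \emph{ad-nilpotent}. Each of them is a sum of root spaces, and we identify it with its set of roots $I\subset\Delta^+$. Its lower central series is written $I=I^1\supset I^2\supset\cdots$. The number of non-empty terms is the \emph{class} $\cl(I)$, so the Abelian ideals are those of class at most one.

Using Peterson's theory \cite{Ko}, Panyushev \cite{P1} attached a long positive root $\mu$, the \emph{rootlet}, to every non-zero Abelian ideal. His main theorem states that the Abelian ideals with rootlet $\mu$ form an interval whose least element has dimension $1+(\rho,\theta^\vee-\mu^\vee)$, where $\theta$ is the highest root. He deduced the bijection, first observed in \cite{PR}, between the maximal Abelian ideals and the long simple roots. Suter \cite{Su} and Cellini--Papi \cite{CP3} described these intervals by means of parabolic quotients of finite Weyl groups. In \cite{P5} it was shown that the rootlet carries the same information as $I\cap\cH$, where $\cH=\{\gamma\in\Delta^+\mid(\gamma,\theta)>0\}$. A version for Abelian subalgebras in symmetric pairs is developed in \cite{CMPP}.

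Less is known in higher class. The ideals of given class were counted in \cite{AKOP,KOP} and encoded by lattice points in \cite{CP3}. Rootlets of arbitrary ideals were introduced in \cite{P3} and used there to classify the ideals contained in $\cH$. For $\mathfrak{sl}_n$, a partition of all ideals into intervals is given in \cite{AKOP}, and it exhibits the maximal ideals of each class. We are not aware of a classification of these ideals for general $\g$.

In this paper the hypothesis of commutativity is removed. Call an ideal \emph{$k$-maximal} if it is maximal, under inclusion, among the ad-nilpotent ideals of class at most $k$. Our results are as follows.

$\bullet$ All three parts of the main theorem of \cite{P1} extend from the minuscule elements of the affine Weyl group to all dominant elements. The fibres to be considered are those of the \emph{profile}, which for an ideal is the sequence $(I^j\cap\cH)_{j\ge1}$; see Theorem~\ref{fibres}.

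$\bullet$ The ideals with a given profile form a convex set with a greatest element (Corollary~\ref{fibres-ideals}). A least element need not exist, already for class two in $\mathfrak{so}_8$ (Example~\ref{so8}).

$\bullet$ The $k$-maximal ideals are classified for all $\g$ and all $k$ (Theorem~\ref{main}). This is our main result. Each of them has the form $\{\gamma\mid(\gamma,v)\ge1\}$ for a vertex $v$ of an alcove, and we determine exactly which vertices occur. The rootlet of a $k$-maximal ideal is a long simple affine root, except for one explicit family. That family exists only in types $\GR{B}{p}$ and $\GR{F}{4}$, and only for $k\ge2$.

$\bullet$ In the parametrisation of $k$-maximal ideals, the long simple roots are replaced by markings of the extended Dynkin diagram that satisfy explicit linear conditions (Theorem~\ref{markings}).

\smallskip
The classification rests on the following observation. The lower walls of the alcove of a $k$-maximal ideal, together with the hyperplane $\theta=k+1$, must enclose a simplex inside the dominant chamber. The arguments are uniform, apart from a short inspection of Dynkin diagrams in Theorem~\ref{saturated}. In Section~\ref{examples} we write down the ideals for the classical algebras and count those that are not nilradicals for the exceptional ones. For instance, $\GR{E}{6}$, $\GR{E}{7}$, $\GR{E}{8}$ have respectively $10$, $15$, $21$ ideals that are $2$-maximal.

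\section{Preliminaries on ad-nilpotent ideals}

\subs{Main notation}
The root system $\Delta$ spans a Euclidean space $V$. Its simple roots $\Pi=\{\ap_1,\dots,\ap_p\}$ are numbered as in \cite{Bou}. We write $W$ for the Weyl group, $\rho$ for the half-sum of positive roots, and $Q^\vee\subset P^\vee$ for the coroot and coweight lattices. If there is only one root length, every root is long.

The affine roots $\HD=\Delta+\Z\delta$ are regarded as affine functions on $V$:
\[
(\gamma+n\delta)(x)=(\gamma,x)+n .
\]
We call $\gamma$ the \emph{linear part} of $\gamma+n\delta$. The inner product of two affine functions is that of their linear parts. The affine simple roots are $\HP=\Pi\cup\{\ap_0\}$, where $\ap_0=\delta-\theta$, and they form a basis of the space of affine functions. We write $\nu=\sum_{j=0}^p[\nu]_j\ap_j$ and set $m_j=[\delta]_j$. The notation $\nu\succcurlyeq\nu'$ means that $[\nu]_j\ge[\nu']_j$ for all $j$. For a positive affine root $\mu$, put
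\[
\hv(\mu)=\sum_j[\mu]_j\,(\ap_j,\ap_j)/(\mu,\mu).
\]
This is the height of the coroot of $\mu$. It equals $(\rho,\mu^\vee)$ if $\mu\in\Delta^+$.

Let $C$ be the \emph{closed} dominant chamber and $A$ the \emph{open} fundamental alcove. The affine roots whose values on $A$ lie between $0$ and $1$ form the set
\[
\cR=\Delta^+\cup(\delta-\Delta^+)=\{\nu\in\HD\mid\delta\succcurlyeq\nu\succcurlyeq0\}.
\]
Distinct elements of $\cR$ have distinct linear parts. Hence, for a long root $\mu\in\cR$ and $\ap\in\HP\setminus\{\mu\}$,
\begin{equation}\label{longfact}
(\ap,\mu)>0\quad\Longrightarrow\quad(\ap,\mu^\vee)=1\ \text{ and }\ \mu-\ap\in\cR .
\end{equation}

The affine Weyl group $\HW=\langle s_0,\dots,s_p\rangle=W\ltimes Q^\vee$ acts on $V$, and on functions by $(w\nu)(x)=\nu(w^{-1}x)$. Put $A_w=w^{-1}(A)$. The set $N(w)$ consists of the positive affine roots $\nu$ such that $w\nu$ is negative, that is, such that $\nu$ is negative on $A_w$. We use the weak order: $w\le w'$ if $N(w)\subset N(w')$.

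Let $\Omega$ be the stabiliser of $A$ in $W\ltimes P^\vee$. It acts on $\HP$ by automorphisms of the extended Dynkin diagram, and it acts simply transitively on $P^\vee/Q^\vee$.

\subs{Ideals and dominant elements}
From now on, ``ideal'' means ad-nilpotent ideal, that is, an upper set of the poset $\Delta^+$. A point $x\in C$ gives the ideal
\[
I(x)=\{\gamma\in\Delta\mid\gamma(x)\ge1\}.
\]
Every root of $I(x)^j$ is at least $j$ at $x$, so $\cl I(x)\le\theta(x)$.

An element $w\in\HW$ is \emph{dominant} if $A_w\subset C$, or equivalently if $N(w)\cap\Pi=\varnothing$. Each coset $wW$ contains exactly one dominant element. Thus $w\mapsto w(0)$ is a bijection from the dominant elements onto $Q^\vee$.

Let $w$ be dominant. For $\gamma\in\Delta^+$, let $n_\gamma\ge0$ be the integer part of $\gamma$ on $A_w$. Put $I_j(w)=\{\gamma\in\Delta^+\mid n_\gamma\ge j\}$ for $j\ge1$. These sets form a decreasing chain of ideals, and $N(w)=\bigcup_{j\ge1}(j\delta-I_j(w))$. The number $n_\theta$ is the \emph{class} of $w$. By the definition of $\cR$,
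\begin{equation}\label{wR}
w^{-1}(\cR)=\{\gamma-n_\gamma\delta\mid\gamma\in\Delta^+\}\ \cup\ \{(n_\gamma+1)\delta-\gamma\mid\gamma\in\Delta^+\}.
\end{equation}
The \emph{level} of an affine function $\nu$ with respect to $w$ is $\ell(\nu)=\nu(w(0))$, the constant term of $w^{-1}\nu$. It is linear in $\nu$, and
\begin{equation}\label{levelsum}
\sum_{j=0}^p m_j\,\ell(\ap_j)=\ell(\delta)=1 .
\end{equation}

We use three known facts.
\begin{itemize}
\item[(F1)] For every ideal $I$ there is a unique dominant element $w_I$ with $I_j(w_I)=I^j$ for all $j\ge1$. A dominant element has this form if and only if $\ell(\ap)\ge-1$ for all $\ap\in\HP$. See \cite[Prop.~2.4 and 2.12]{CP1} and \cite[Prop.~2]{CP2}.
\item[(F2)] If $\gamma$ is a minimal element of $I$, then $w_I(\gamma-\delta)\in\HP$. See \cite[Thm.~2.2]{P2} or \cite[Cor.~6.3]{So}.
\item[(F3)] If $\ap\in\Pi$ and $s_\ap(I)=I$, then $w_I(\ap)\in\HP$. See \cite[Thm.~2.8]{P4}.
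\end{itemize}
By (F1), the class of $w_I$ is $\cl(I)$, and $I\subset J$ if and only if $w_I\le w_J$.

\section{Rootlets and the fibres of the profile}

Let $w$ be dominant of class $k$. Its \emph{rootlet} and its \emph{profile} are
\[
\tau(w)=w\bigl((k+1)\delta-\theta\bigr),\qquad\pi(w)=\bigl(I_j(w)\cap\cH\bigr)_{j\ge1}.
\]
By \eqref{wR}, $\tau(w)$ is a long root in $\cR$. For $k=1$ it is the rootlet of \cite{P1}, and in general its linear part is the rootlet of \cite{P3}. For an ideal we set $\tau(I)=\tau(w_I)$ and $\pi(I)=\pi(w_I)$.

Given $\mu\in\HD$, let $\HP_\mu$ be the set of affine simple roots orthogonal to $\mu$. This is a proper subset of $\HP$, so the corresponding reflections generate a finite group $\HW_\mu$.

\begin{theorem}\label{fibres}
Let $\cF$ be a non-empty fibre of $\pi$ on the set of dominant elements. All elements of $\cF$ have the same class $k$ and the same rootlet $\mu$. Furthermore:
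\begin{itemize}
\item[\sf(i)] $\cF$ has a least element $w_-$ and a greatest element $w_+$. The map $u\mapsto uw_-$ is an isomorphism onto $\cF$ from the poset of shortest representatives of the cosets in
\[
\HW_\mu\big/\langle s_\ap\mid\ap\in\HP_\mu\cap w_-(\Pi)\rangle .
\]
\item[\sf(ii)] For $w\in\cF$, we have $\sum_{j\ge1}\#\bigl(I_j(w)\cap\cH\bigr)=1+k\hv(\theta)-\hv(\mu)$.
\item[\sf(iii)] $\cF$ is the whole interval $[w_-,w_+]$ of the weak order.
\end{itemize}
\end{theorem}

The coset argument for (i) follows the idea used for Abelian ideals in \cite{Su,CP3}.

\begin{proof}
(i) The fibre $\cF$ consists of the dominant $w$ for which $A_w$ lies in a fixed region $U$ of the arrangement of hyperplanes $\gamma=n$, where $\gamma\in\cH$ and $n\in\Z$. Since $\theta\in\cH$, the class is constant on $\cF$.

Take any $w\in\HW$ with $A_w\subset U$, and put $\mu=w((k+1)\delta-\theta)$. The only root hyperplane separating $A_w$ from $A_{s_jw}$ is the zero set of $w^{-1}\ap_j$. Thus $A_{s_jw}\subset U$ if and only if $(w^{-1}\ap_j,\theta)=0$, that is, if and only if $\ap_j\in\HP_\mu$. In this case $s_j\mu=\mu$. Since $U$ is convex, any two of its alcoves are joined by a gallery inside $U$. It follows that $\mu$ does not depend on $w$, and that the alcoves of $U$ correspond to the elements of the coset $\HW_\mu w$.

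Let $w_-$ be the shortest element of this coset. Then $w_-^{-1}$ takes $\HP_\mu$ to positive roots, and
\[
N(uw_-)=N(w_-)\sqcup w_-^{-1}N(u)\qquad(u\in\HW_\mu).
\]
Because the coset contains a dominant element, $w_-$ is dominant. Moreover, $uw_-$ is dominant if and only if $N(u)\cap w_-(\Pi)=\varnothing$. Suppose that $\ap\in\Pi$ and that $w_-(\ap)$ is a sum of elements of $\HP_\mu$. Applying $w_-^{-1}$ and using that $\ap$ is simple, we see that there is only one summand. Therefore $uw_-$ is dominant if and only if $u$ takes $\HP_\mu\cap w_-(\Pi)$ to positive roots. This condition defines the shortest coset representatives. In a finite Coxeter group they have a least and a greatest element for the weak order.

(ii) For a long root $\nu\in\cR$, let $D(\nu)$ be the number of unordered pairs of positive affine roots with sum $\nu$. We claim that $D(\nu)=\hv(\nu)-1$. This is clear if $\nu$ is simple. Otherwise choose $\ap\in\HP$ with $(\ap,\nu)>0$, and put $\nu'=s_\ap\nu\in\cR$. By \eqref{longfact}, we have $\hv(\nu')=\hv(\nu)-1$, and $\{\ap,\nu-\ap\}$ is one of the pairs for $\nu$. No pair for $\nu'$ contains $\ap$, because $\nu'$ is long and $(\ap,\nu')<0$. Hence $s_\ap$ maps the remaining pairs for $\nu$ bijectively onto the pairs for $\nu'$. The claim follows by induction.

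The sum in (ii) equals $\sum_{\gamma\in\cH}n_\gamma$. The set $\cH\setminus\{\theta\}$ is the disjoint union of all pairs of roots $\{\gamma,\gamma'\}$ with $\gamma+\gamma'=\theta$, and there are $D(\theta)$ of them. For each pair, $n_\gamma+n_{\gamma'}$ is $k$ or $k-1$. Under $w^{-1}$, the decompositions of $\mu$ into two positive roots become the decompositions
\[
(k+1)\delta-\theta=(a\delta-\gamma)+(a'\delta-\gamma'),\qquad a>n_\gamma,\quad a'>n_{\gamma'}.
\]
A pair $\{\gamma,\gamma'\}$ gives one such decomposition if $n_\gamma+n_{\gamma'}=k-1$, and none otherwise. So the sum is $k+kD(\theta)-D(\mu)$, as required.

(iii) An element below $w_+$ is dominant, and $\pi$ is monotone.
\end{proof}

\begin{corollary}\label{fibres-ideals}
The ideals having the same profile as a given ideal include a greatest one. If two of them are nested, then every intermediate ideal has that profile too.
\end{corollary}

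\begin{proof}
Let $\cF$ be the corresponding fibre of dominant elements, and put $M=I_1(w_+)$. Then $M^j\subset I_j(w_+)$ for all $j$, so $w_M\le w_+$. If $w_I\in\cF$, then $I\subset M$. Hence $w_I\le w_M\le w_+$, and $w_M\in\cF$. The second assertion follows from the monotonicity of $\pi$.
\end{proof}

\noindent{\sf Remark.}
The dominant elements of class one are the elements $w_I$ with $I$ non-zero and Abelian. For such $I$, the rootlet and the profile determine each other, and $I\cap\cH$ is the least ideal of the fibre \cite[Prop.~3.2]{P5}. So the case $k=1$ of Theorem~\ref{fibres} is \cite[Thm.~3.1]{P1}, together with the coset description of the fibres. In higher class, the profile cannot be replaced by the class and the rootlet. Indeed, we shall see that $\mathfrak{sl}_5$ has six maximal ideals of class two, and their rootlets lie in the five-element set $\HP$.

\begin{example}\label{so8}
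In Corollary~\ref{fibres-ideals} there may be no least ideal. Let $\g=\mathfrak{so}_8$. Let $I$ be generated by $\ap_1$ and $\ap_2+\ap_3$, and $J$ by $\ap_3$ and $\ap_1+\ap_2$. Then
\[
I\cap\cH=J\cap\cH=I\cap J,\qquad I^2=J^2=\{\ap_1+\ap_2+\ap_3,\ \theta-\ap_2,\ \theta\},\qquad I^3=J^3=\varnothing .
\]
Thus $\pi(I)=\pi(J)$. An ideal inside $I\cap J$ lies in $\cH$, so its square lies in $\{\theta\}$ and its profile is different.
\end{example}

\section{Saturated ideals and corners}

An ideal $I$ is \emph{saturated} if it is $\cl(I)$-maximal. Every $k$-maximal ideal is saturated, although its class may be less than $k$. In this section we find all saturated ideals.

Let $I$ be an ideal and $w=w_I$. The \emph{floors} of $I$ are the affine roots $w^{-1}\ap_j$ for which $\ell(\ap_j)\le0$. By \eqref{wR} and (F1), a floor is either a root of $\Delta^+$ or has the form $\gamma-\delta$ with $\gamma\in I$. By \eqref{levelsum}, there are at most $p$ floors. For $k\ge\cl(I)$, put
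\[
\Sigma_k(I)=\{x\in V\mid\theta(x)<k+1,\ \text{and}\ \varphi(x)\ge0\ \text{for every floor}\ \varphi\ \text{of}\ I\}.
\]
This convex set contains $A_w$. Its points are not required to be dominant.

\begin{proposition}\label{criterion}
Suppose that $\cl(I)\le k$, and write $\Sigma=\Sigma_k(I)$. The following conditions are equivalent:
\begin{itemize}
\item[\sf(i)] $I$ is $k$-maximal;
\item[\sf(ii)] $\Sigma\subset C$, and $I(x)=I$ for all $x\in\Sigma$;
\item[\sf(iii)] $\gamma(x)\le1$ for all $\gamma\in\Delta^+\setminus I$ and all $x\in\Sigma$.
\end{itemize}
If they hold, then $I$ has exactly $p$ floors and the closure of $\Sigma$ is a simplex.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). If $x\in\Sigma\cap C$, then $I(x)\supset I$ by (F2), and $\cl I(x)\le k$. Hence $I(x)=I$.

Assume that some $x\in\Sigma$ is not in $C$. Move along a segment from a point of $A_w$ to $x$, and let $x'$ be its last point in $C$. Some $\ap\in\Pi$ vanishes at $x'$. As $\ap$ is positive on $A_w$, we get $\ap(x)<0$. On the other hand, $x'\in\Sigma\cap C$, so $I=I(x')$ is stable under $s_\ap$. By (F3), $\ap$ is a floor of $I$. This contradicts $x\in\Sigma$.

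(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $J\supset I$ be an ideal of class at most $k$. The floors of $I$ are positive on $A_{w_J}$, so $A_{w_J}\subset\Sigma$. Every root of $J$ exceeds $1$ on this alcove. Hence $J=I$.

Finally, (ii) shows that $\Sigma$ is bounded. A bounded polyhedron with non-empty interior in $V$ needs at least $p+1$ inequalities, and it is a simplex if there are exactly $p+1$.
\end{proof}

The ideals with $p$ floors have a simple description. For $v\in V$, put $\Delta_v=\{\gamma\in\Delta\mid\gamma(v)\in\Z\}$, and let $\Pi_v$ be the set of simple roots of $\Delta_v\cap\Delta^+$. We say that $v$ is a \emph{corner} if
\[
v\in C,\qquad\#\Pi_v=p,\qquad\beta(v)\in\{0,1\}\ \text{ for all }\beta\in\Pi_v .
\]
The order of a corner $v$ in $V/P^\vee$ is denoted by $m(v)$.

\begin{lemma}\label{corners}
The map $v\mapsto I(v)$ is a bijection from the corners onto the ideals with $p$ floors. Let $v$ be a corner, let $w=w_{I(v)}$, and let $\ap_i$ be the only affine simple root of positive level. Then the floors of $I(v)$ are the roots $\beta-\beta(v)\delta$ with $\beta\in\Pi_v$. Moreover, $\cl I(v)=\lfloor\theta(v)\rfloor$, $m(v)=m_i$, and
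\begin{equation}\label{value}
(w^{-1}\nu)(v)=[\nu]_i/m_i\qquad\text{for all }\nu\in\HD .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a corner, and let $A_w$ be the alcove containing $v+\varepsilon\rho$ for small $\varepsilon>0$. Then $w$ is dominant of class $\lfloor\theta(v)\rfloor$, and $I_1(w)=I(v)$. Near $v$, this alcove is given by the inequalities $\beta(x)>\beta(v)$, $\beta\in\Pi_v$. So $p$ of the roots $w^{-1}\ap_j$ are the roots $\beta-\beta(v)\delta$, and the corresponding levels are $0$ or $-1$. The remaining level $\ell(\ap_i)$ is positive by \eqref{levelsum}. By (F1), $w=w_{I(v)}$. Thus $I(v)$ has $p$ floors, and $v$ is recovered as their common zero.

At $w(v)$, all $\ap_j$ with $j\ne i$ vanish, and hence $\ap_i$ takes the value $1/m_i$. This gives \eqref{value}, which in turn gives $m(v)=m_i$.

Conversely, let $I$ have $p$ floors, and let $v\in C$ be the vertex of $A_{w_I}$ at which they vanish. Their linear parts form a base of $\Delta_v$. They are positive roots, so this base is $\Pi_v$, and their values at $v$ are $0$ or $1$. Hence $v$ is a corner, $v+\varepsilon\rho\in A_{w_I}$, and $I=I(v)$.
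\end{proof}

It remains to decide which corners give saturated ideals. For the rest of this section, fix a corner $v$. Let $w$ and $\ap_i$ be as in Lemma~\ref{corners}, and put
\[
I=I(v),\qquad k=\cl(I),\qquad m=m_i,\qquad\mu=\tau(I),\qquad s=[\mu]_i .
\]
By \eqref{value},
\begin{equation}\label{thetav}
\theta(v)=k+1-s/m,\qquad\text{so that}\quad1\le s\le m .
\end{equation}
The linear part of a floor is a positive root, and $\theta$ is dominant. Therefore
\begin{equation}\label{antidom}
(\mu,\ap_j)\le0\ \text{ for all }j\ne i,\qquad\text{and hence}\quad(\mu,\ap_i)>0 .
\end{equation}
Note that $s=1$ if and only if $\mu=\ap_i$. Indeed, if $s=1$, then $\xi=\mu-\ap_i$ is a non-negative combination of the $\ap_j$ with $j\ne i$. By \eqref{antidom}, $(\ap_i,\ap_i)\ge(\mu,\mu)+(\xi,\xi)$. As $\mu$ is long, $\xi=0$.

Call a root $\nu\in\cR$ \emph{good} if $s\nu\succcurlyeq[\nu]_i\,\mu$. If $\nu$ is good and $[\nu]_i>0$, then the support of $\nu$ contains that of $\mu$.

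\begin{lemma}\label{good}
If every root of level $1$ in $\cR$ is good, then $I$ is saturated. Conversely, if $I$ is saturated, then
\begin{itemize}
\item[\sf(a)] $m[\mu]_j<s\,m_j$ for all $j\ne i$;
\item[\sf(b)] every $\nu\in\cR$ with $\ell(\nu)\le1$ is good;
\item[\sf(c)] every $\nu\in\cR$ with $(\nu,\mu)<0$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\Sigma'=w(\Sigma_k(I))$ is given by $\mu>0$ and $\ap_j\ge0$ for $j\ne i$. These $p+1$ functions form a basis, in which an affine function $\nu$ is written as
\[
\nu=\frac{[\nu]_i}{s}\,\mu+\sum_{j\ne i}\Bigl([\nu]_j-\frac{[\nu]_i}{s}[\mu]_j\Bigr)\ap_j .
\]
Hence a good root is non-negative on $\Sigma'$. By \eqref{wR}, the roots of level $1$ in $\cR$ are the roots $w(\delta-\gamma)$ with $\gamma\in\Delta^+\setminus I$. So the first assertion follows from Proposition~\ref{criterion}(iii).

Now let $I$ be saturated. The closure of $\Sigma'$ is a simplex, and our basis consists of positive multiples of its barycentric coordinates. Thus the constant function $\delta$ has positive coefficients in this basis, which is (a). For the same reason, every $\nu\in\cR$ that is non-negative on $\Sigma'$ is good. This applies to the roots of level $1$ by Proposition~\ref{criterion}(iii).

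If $\ell(\nu)\le0$, then $w^{-1}\nu=\gamma-n\delta$ with $\gamma\in\Delta^+$, where $n=0$ or $\gamma\in I^n$. This function is non-negative on $\Sigma_k(I)$ by Proposition~\ref{criterion}(ii). This proves (b).

If $(\nu,\mu)<0$, then $(w^{-1}\nu,\theta)>0$. The linear part of $w^{-1}\nu$ is then a positive root, so $\ell(\nu)\le0$ by \eqref{wR}. Thus (c) follows from (b).
\end{proof}

We call a corner $v$ \emph{exotic} if $\g$ is of type $\GR{B}{p}$ $(p\ge3)$ or $\GR{F}{4}$, all long roots take integer values at $v$, $v\notin P^\vee$, and $\theta(v)\ge2$. In these two types, \eqref{value} shows that $v$ is exotic exactly when $i=p$ and $k\ge2$.

\begin{theorem}\label{saturated}
The saturated ideals are exactly the ideals $I(v)$, where $v$ is a corner such that either $\theta(v)+1/m(v)\in\Z$ or $v$ is exotic.
\end{theorem}

\begin{proof}
By Proposition~\ref{criterion} and Lemma~\ref{corners}, every saturated ideal comes from a corner. By \eqref{thetav}, the condition $\theta(v)+1/m\in\Z$ means that $s=1$. In that case $\mu=\ap_i$, all roots of $\cR$ are good, and $I$ is saturated.

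In parts 1 and 2 we assume that $I$ is saturated and $s\ge2$. We show that $\g$ is then of type $\GR{B}{p}$ $(p\ge3)$ or $\GR{F}{4}$, and that $i=p$. Since $m\ge2$, the extended Dynkin diagram is a tree and $i\ne0$. By \eqref{longfact} and \eqref{antidom}, we have $(\ap_i,\mu^\vee)=1$ and $\mu-\ap_i\in\cR$.

\smallskip
1. \emph{Suppose that $s=m$.} By Lemma~\ref{good}(a), the support of the root $\delta-\mu$ is $\HP\setminus\{\ap_i\}$. Supports are connected, so $\ap_i$ is an end node.

Assume that $\ap_i$ is long. The root $\nu=\delta-\mu+\ap_i\in\cR$ satisfies
\[
[\nu]_i=1,\qquad(\nu,\mu^\vee)=-1,\qquad(\nu,\ap_i^\vee)=1 .
\]
By Lemma~\ref{good}(c), $s\nu-\mu$ is a non-negative combination of the $\ap_j$ with $j\ne i$. Hence $0\ge(s\nu-\mu,\ap_i^\vee)=s-1$, a contradiction.

So $\ap_i$ is a short end node of the extended diagram. This leaves the two stated cases and $\GR{G}{2}$. For $\GR{G}{2}$, Eq.~\eqref{levelsum} gives $3\ell(\ap_i)\le1+1+2$, so $\ell(\ap_i)=1$. But $\ap_i$ is not good, which contradicts Lemma~\ref{good}(b).

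\smallskip
2. \emph{Suppose that $2\le s<m$.} Then $\g$ is exceptional. Lemma~\ref{good}(a) gives $[\mu]_0=0$, so $\mu\in\Delta^+$. We obtain a contradiction in each case.

\emph{Type $\mathbf E$, where $\ap_i$ is not an end node.} By Lemma~\ref{good}(a), $s\delta-m\mu=\sum_{j\ne i}c_j\ap_j$ with all $c_j>0$. Let $\xi$ be the part of this sum supported on one connected component of $\HP\setminus\{\ap_i\}$. Then $-m(\mu,\xi)=(\xi,\xi)>0$. So each component contains a node $\ap_j$ with $(\ap_j,\mu^\vee)\le-1$. Choose such nodes in two components, and let $\nu\in\cR$ be the sum of the simple roots on the path joining them. Then $[\nu]_i=1$, and $(\nu,\mu^\vee)\le1-2$ by \eqref{antidom}. By Lemma~\ref{good}(c), $\mu$ is supported on this path, which has type $\mathbf A$. Hence $s=1$, a contradiction.

\emph{Type $\mathbf E$, where $\ap_i$ is an end node.} As $m\ge3$, we are in $\GR{E}{8}$ with $i=2$, $m=3$, $s=2$. The roots of $\Delta$ with $\ap_2$-coefficient $2$ form one orbit of the group $\langle s_j\mid j\ne0,2\rangle$. So \eqref{antidom} determines $\mu$:
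\[
\mu=\ap_1+2\ap_2+2\ap_3+3\ap_4+2\ap_5+\ap_6 .
\]
The root $\nu=\ap_2+\ap_3+2(\ap_4+\ap_5+\ap_6+\ap_7)+\ap_8$ has $(\nu,\mu^\vee)=-1$. It is not good, since $[\nu]_1=0$. This contradicts Lemma~\ref{good}(c).

\emph{Type $\GR{F}{4}$, where $i=2$.} Here $m=3$ and $s=2$, and \eqref{antidom} forces $\mu=\ap_1+2\ap_2+2\ap_3$. The root $\nu=\ap_2+2\ap_3+2\ap_4$ has $(\nu,\mu^\vee)=-1$ and $[\nu]_1=0$. This is the same contradiction.

\emph{Type $\GR{F}{4}$, where $i=3$.} The root $\nu=\ap_3+\ap_4$ is not good, because the support of $\mu$ contains a long simple root. However, $4\nu=\delta-\ap_0-2\ap_1-3\ap_2+2\ap_4$ has level at most $7$. So $\ell(\nu)\le1$, contrary to Lemma~\ref{good}(b).

\emph{Type $\GR{G}{2}$.} Here $\ap_i$ is short and $s=2$. No long root has this coefficient.

\smallskip
3. Finally, let $\g$ be of type $\GR{B}{p}$ $(p\ge3)$ or $\GR{F}{4}$, and let $v$ be any corner with $i=p$. We must show that $I$ is saturated if and only if $k\ge2$.

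Here $m=2$, and long roots have even $\ap_p$-coefficient, so $s=2$. By \eqref{antidom}, $\delta-\mu$ is a dominant long root of the irreducible system with base $\HP\setminus\{\ap_p\}$. It is therefore the highest root of that system. This gives $\mu=\ap+2\sigma$, where
\[
\ap=\ap_{p-1},\ \ \sigma=\ap_p\quad\text{for }\GR{B}{p};\qquad\qquad\ap=\ap_2,\ \ \sigma=\ap_3+\ap_4\quad\text{for }\GR{F}{4}.
\]
Let $\nu\in\cR$. If $[\nu]_p=0$, then $\nu$ is good. If $[\nu]_p=2$, then $\delta-\mu\succcurlyeq\delta-\nu$, and $\nu$ is good again. If $[\nu]_p=1$, then $\nu$ is good exactly when its connected support contains $\ap$. So the only roots that are not good are $\ap_p$ and $\sigma$, and $\ell(\sigma)\le\ell(\ap_p)$.

By Lemma~\ref{good}, $I$ is saturated if and only if $\ell(\sigma)\ge2$. Since $k+1=\ell(\mu)=\ell(\ap)+2\ell(\sigma)$ and $\ell(\ap)\in\{0,-1\}$, this is equivalent to $k\ge2$.
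\end{proof}

\section{$k$-maximal ideals and their properties}

For $T\subset\Pi$, let $v_T\in P^\vee$ be the point at which the roots of $T$ equal $1$ and the other simple roots vanish. These points are exactly the corners with $m(v)=1$. The ideals $I(v_T)$ are the nilradicals of the standard parabolic subalgebras, and the class of $I(v_T)$ is $d_T=\sum_{\ap_j\in T}m_j$. For $\ap_j\in\Pi\setminus T$, let $m_j^T$ be the coefficient of $\ap_j$ in the highest root of its connected component in $\Pi\setminus T$. Put
\[
e_T=\min_{\ap_j\in\Pi\setminus T}\lfloor m_j/m_j^T\rfloor,\qquad e_\Pi=\infty .
\]

\begin{theorem}\label{main}
Let $k\ge1$. The following is a complete list, without repetitions, of the ideals that are maximal among the ad-nilpotent ideals of class at most $k$:
\begin{itemize}
\item[\sf(a)] the nilradicals $I(v_T)$ with $d_T\le k<d_T+e_T$;
\item[\sf(b)] the ideals $I(v)$, where $v$ is a corner with $m(v)\ge2$ and $\theta(v)=k+1-1/m(v)$;
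\item[\sf(c)] for $\GR{B}{p}$ $(p\ge3)$ and $\GR{F}{4}$, when $k\ge2$, the ideals $I(v)$, where $v$ is an exotic corner with $\theta(v)=k$.
\end{itemize}
The ideals in {\sf(b)} and {\sf(c)} have class exactly $k$.
\end{theorem}

\begin{proof}
1. Let $I=I(v_T)$ and $k\ge d_T$. By Lemma~\ref{corners}, the floors of $I$ are the roots $\ap-\ap(v_T)\delta$ with $\ap\in\Pi$. So the closure of $\Sigma_k(I)$ is the simplex with vertices
\[
v_T\qquad\text{and}\qquad v_T+\frac{k+1-d_T}{m_j}\,\varpi_j^\vee\quad(1\le j\le p),
\]
where the $\varpi_j^\vee$ are the fundamental coweights. The roots of $\Delta^+\setminus I$ are those supported on $\Pi\setminus T$. Evaluating them at the vertices, we find that condition (iii) of Proposition~\ref{criterion} reads
\[
(k+1-d_T)\,m_j^T\le m_j\qquad\text{for all }\ap_j\in\Pi\setminus T .
\]
This is the inequality $k<d_T+e_T$.

2. Suppose that $I$ is not a nilradical. The point $x=w_I^{-1}(0)$ lies in $Q^\vee$ and in the closure of $A_{w_I}$. Hence $I(x)$ is a nilradical, it contains $I$ properly, and its class is at most $\theta(x)\le\cl(I)+1$. Thus $I$ is not $k$-maximal for any $k>\cl(I)$. In other words, $I$ is $k$-maximal if and only if it is saturated and has class $k$. Theorem~\ref{saturated} now gives (b) and (c). There are no repetitions, by Lemma~\ref{corners}.
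\end{proof}

Part 2 of the next corollary extends to every class the description in \cite{P1} of the maximal Abelian ideals as the greatest elements of the fibres over the long simple roots. For Abelian ideals, the relation with $\Z$-gradings in part 1 is studied in \cite{P6}.

\begin{corollary}
{\sf1.} Every $k$-maximal ideal equals $\bigoplus_{j\ge m}\g(j)$ for some $\Z$-grading of $\g$ and some $m\in\{m_0,\dots,m_p\}$. In particular, $m\le6$. In case {\sf(b)} the top degree of the grading is $m(k+1)-1$.

{\sf2.} Apart from the ideals of exotic corners, the saturated ideals are exactly the greatest ideals in those fibres of $\pi$ whose rootlet belongs to $\HP$. An ideal whose rootlet belongs to $\HP$ lies in a unique saturated ideal of the same class.
\end{corollary}

\begin{proof}
1. Take $m=m(v)$ and the grading defined by $mv\in P^\vee$.

2. A saturated ideal with a non-exotic corner has rootlet $\ap_i\in\HP$. It is the greatest ideal of its fibre, because the class is constant on fibres. Conversely, suppose that $\tau(I)\in\HP$. Then $\hv(\tau(I))=1$, so the sum in Theorem~\ref{fibres}(ii) has the largest value possible for the class of $I$. Hence every ideal of the same class that contains $I$ has the same profile as $I$. Now apply Corollary~\ref{fibres-ideals}.
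\end{proof}

The corners in Theorem~\ref{main}(b) can be read off from the extended Dynkin diagram. For $S\subset\HP$, write $[\nu]_S=\sum_{\ap_j\in S}[\nu]_j$. A \emph{$k$-marking} is a pair $(\ap_i,S)$, with $\ap_i\in\HP$ and $S\subset\HP\setminus\{\ap_i\}$, such that
\begin{equation}\label{mark}
[\delta]_S=m_i(k+1)-1,\qquad[\nu]_S\ge([\nu]_i-1)(k+1)\ \text{ for all }\nu\in\cR .
\end{equation}
It suffices to test the inequality on the minimal elements of the sets $\{\nu\in\cR\mid[\nu]_i=r\}$, where $2\le r\le m_i$.

\begin{theorem}\label{markings}
The group $\Omega$ acts freely on the $k$-markings. Its orbits correspond bijectively to the corners $v$ with $\theta(v)=k+1-1/m(v)$. The corner attached to $(\ap_i,S)$ has $m(v)=m_i$. It is the dominant $W$-conjugate of the vector $y\in V$ defined by
\[
(\ap_j,y)=1\ \text{ for }\ap_j\in S,\qquad(\ap_j,y)=0\ \text{ for }\ap_j\in\HP\setminus(S\cup\{\ap_i\}).
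\]
\end{theorem}

\begin{proof}
Consider first all pairs $(\ap_i,S)$ such that $\ap_i\notin S$ and $n=([\delta]_S+1)/m_i$ is an integer. Such a pair is the same thing as a point $z\in P^\vee$ at which exactly one affine simple root is positive and the others are $0$ or $-1$. Namely, $\ap_i(z)=n$ and $S=\{\ap\in\HP\mid\ap(z)=-1\}$. Every $\Omega$-orbit in $P^\vee$ is free and contains exactly one point of $Q^\vee$. The conditions \eqref{mark} and the $W$-orbit of $y$ are preserved by $\Omega$.

We may therefore take $z=w(0)$ with $w$ dominant. By (F1) and Lemma~\ref{corners}, the orbits of our pairs correspond bijectively to all corners $v$, with $w=w_{I(v)}$ and $m(v)=m_i$. The vector $y$ equals $w(v)-w(0)$, so it is $W$-conjugate to $v$.

We have $\ell(\nu)=n[\nu]_i-[\nu]_S$. Hence \eqref{mark} says that $n=k+1$ and that $\ell(\nu)\le\ell(\ap_i)$ for all $\nu\in\cR$. By \eqref{wR}, the maximum of $\ell$ on $\cR$ is $\ell(\mu)=\cl I(v)+1$, where $\mu=\tau(w)$. In view of \eqref{thetav}, it remains to show that $\ell(\ap_i)=\ell(\mu)$ if and only if $s=[\mu]_i$ equals $1$.

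If $s=1$, then $\mu=\ap_i$. Conversely, if the two levels agree, then $w^{-1}\mu=n\delta-\theta$ and $w^{-1}\ap_i=n\delta-\gamma$ for some $\gamma\in\Delta^+$. By \eqref{value},
\[
s/m_i=n-\theta(v)\le n-\gamma(v)=1/m_i ,
\]
and so $s=1$.
\end{proof}

Thus the markings with $m_i=1$ give the nilradicals of class $k$, and those with $m_i\ge2$ give family (b) of Theorem~\ref{main}. In either case $\ap_i$ is long, being $\Omega$-conjugate to the rootlet.

\section{Examples}\label{examples}

The letters (a), (b), (c) refer to Theorem~\ref{main}.

\subs{$\g=\mathfrak{sl}_{p+1}$}
All $m_j$ equal $1$. For $k\le p$, the $k$-maximal ideals are the $\binom pk$ nilradicals with $\#T=k$, in agreement with \cite{AKOP}.

\subs{$\g=\mathfrak{so}_{2p+1}$ $(p\ge3)$ or $\mathfrak{so}_{2p}$ $(p\ge4)$}
Use the standard coordinates, so that $\theta(x)=x_1+x_2$. A corner outside $P^\vee$ has $m(v)=2$, and its coordinates lie in $\frac12\Z$. At least two of them are non-integral, and in type $\mathbf D$ at least two are integral. The system $\Delta_v$ is the product of a system of type $\mathbf D$ on the non-integral coordinates and a system of type $\mathbf B$ or $\mathbf D$ on the integral ones. So a dominant vector of this kind is a corner exactly when the following conditions hold:
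\begin{itemize}
\item consecutive coordinates of the same kind differ by at most $1$;
\item the last two non-integral coordinates equal $\frac12$;
\item in type $\mathbf B$ the last integral coordinate, if there is one, is $0$ or $1$; in type $\mathbf D$ it is $0$.
\end{itemize}
In family (b), the coordinates $x_1$ and $x_2$ are of different kinds, which forces $x_1-x_2=\frac12$. With exponents denoting multiplicities, we obtain
\[
2v=(k+1,\ k^{a_k},\ \dots,\ 2^{a_2},\ 1^{a_1},\ 0^{a_0}),\qquad a_1\ge2,\quad a_2,\dots,a_k\ge1 .
\]
Here $a_0\ge0$ in type $\mathbf B$ and $a_0\ge1$ in type $\mathbf D$. Hence family (b) has $\binom{p-2}{k}$ members for $\GR{B}{p}$ and $\binom{p-3}{k}$ members for $\GR{D}{p}$.

Family (c) for $\GR{B}{p}$ is given by $x_{p-1}=x_p=\frac12$, $x_j-x_{j+1}\in\{0,1\}$ and $x_1+x_2=k$. For $k\ge2$ it has $\binom{p-3}{\lfloor(k-1)/2\rfloor}$ members. The smallest example is $v=(\frac32,\frac12,\frac12)$ in $\mathfrak{so}_7$. It gives the $2$-maximal ideal generated by $\ap_1$ and $\ap_2+2\ap_3$, whose rootlet $\ap_2+2\ap_3$ is not simple.

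\subs{$\g=\mathfrak{sp}_{2p}$}
The root $\theta$ is integral at every corner, so only nilradicals occur. For $T\ne\Pi$, we have $e_T=2$ if $\ap_p\in T$, and $e_T=1$ otherwise. For $k\le2p-1$, the number of $k$-maximal ideals is therefore $\binom{p-1}{r}$ if $k=2r+1$, and $\binom pr$ if $k=2r$.

\subs{The exceptional algebras}
Table~\ref{tab} records the numbers of $\Omega$-orbits of solutions of \eqref{mark} with $m_i\ge2$. It has one row for each $\Omega$-orbit of long nodes. The additional row for $\GR{F}{4}$ is family (c). It corresponds to the sets $S\subset\HP\setminus\{\ap_4\}$ with $[\delta]_S$ odd and $S\ne\{\ap_0\}$, the class being $[\ap_0+2\ap_1+2\ap_2+2\ap_3]_S$.

\begin{table}[htb]
\caption{The $k$-maximal ideals that are not nilradicals}\label{tab}
\begin{center}
\begin{tabular}{ccc|ccccccccccccc}
$\g$&$\ap_i$&$m_i$&$k{=}1$&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline\hline
$\GR{G}{2}$&$\ap_2$&2&1\\ \hline
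$\GR{F}{4}$&$\ap_1$&2&1&1&1\\
&$\ap_2$&3&1&1\\
&(c)&2&0&1&2&2&1&1\\ \hline
$\GR{E}{6}$&$\ap_2$&2&3&5&5&2\\
&$\ap_4$&3&1&1\\ \hline
$\GR{E}{7}$&$\ap_1$&2&2&3&4&3&2&1\\
&$\ap_2$&2&1&3&5&6&5&3&1\\
&$\ap_3$&3&2&5&4&1\\
&$\ap_4$&4&1&1\\ \hline
$\GR{E}{8}$&$\ap_1$&2&1&2&4&7&9&12&13&12&11&8&5&3&1\\
&$\ap_2$&3&1&3&7&9&10&7&3&1\\
&$\ap_3$&4&1&3&2&1\\
&$\ap_4$&6&1&1\\
&$\ap_5$&5&1&4&4&1\\
&$\ap_6$&4&1&3&3&2\\
&$\ap_7$&3&1&2&2&1\\
&$\ap_8$&2&1&1&2&1&1&1\\ \hline
\end{tabular}
\end{center}
\end{table}

As a sample computation, take $\GR{E}{8}$ and $i=8$. Let $\eta$ be the highest root of the subsystem $\GR{E}{7}$. Conditions \eqref{mark} become $[\delta]_S=2k+1$, $[\eta]_S\le k$ and $[\ap_0]_S\le k$. We have
\[
\delta-2\eta=\ap_0+\ap_7+2\ap_8-\ap_2-\ap_5-2(\ap_1+\ap_3+\ap_4),
\]
and $[\delta-2\eta]_S$ must be odd and positive. So $S\setminus\{\ap_6\}$ is one of the sets
\[
\{\ap_0\},\qquad\{\ap_7\},\qquad\{\ap_0,\ap_2,\ap_7\},\qquad\{\ap_0,\ap_5,\ap_7\}.
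\]
The corresponding values of $k$ are $0,1,3,4$ if $\ap_6\notin S$, and $2,3,5,6$ if $\ap_6\in S$. Only $S=\{\ap_0\}$ violates $[\ap_0]_S\le k$. This gives the last row of the table.

Adding the Abelian nilradicals to the column $k=1$ gives the number of long simple roots, as it must by \cite{P1}. Adding family (a) to the column $k=2$, we find that $\GR{G}{2}$, $\GR{F}{4}$, $\GR{E}{6}$, $\GR{E}{7}$, $\GR{E}{8}$ have respectively $1$, $5$, $10$, $15$, $21$ ideals that are $2$-maximal.

\end{document}
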